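# Multirate Routing and Load-Sharing in Beneš Networks and Fat-Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the routing of unsplittable requests of different weights through multistage switching networks. Melen and Turner (1989) showed that an $N$-port Beneš network can carry any admissible traffic if its internal links are $O(\log\log N)$ times faster than its ports. We prove that a speedup of 4 suffices for every $N$. When no request weighs more than $B$, the worst-case speedup is $1+\Theta(B)$. More generally, in a Clos network or fat-tree of any depth, a polynomial-time rule keeps every link within 24 largest weights of its load under even splitting. This yields a constant-factor approximation for minimum congestion. When links may fail, no such guarantee is possible: unsplittable routing in a Beneš network can then be worse than fractional routing by a factor of order $\log\log N/\log\log\log N$.

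**MSC Classification:** 68M10, 68W25, 05C15, 90B18

**Keywords:** Beneš Network, Fat-Tree, Multirate Rearrangeability, Unsplittable Flow

## 1 Introduction

A connection that enters a large switch or a data center crosses several stages of small switches. At each of the early stages it has a choice of links, and it must travel whole along the link it chooses. If all connections have the same rate, the classical networks of Clos (1953) and Beneš (1965) can carry any traffic that fits through their ports. If rates differ, this is no longer true, and the internal links must run faster than the ports. The required ratio is called the *speedup*.

Melen and Turner (1989), who introduced this multirate model, proved that a speedup of $O(\log\log N)$ suffices for the Beneš network with $N$ ports. The general rounding theorem of Srinivasan (2006) lowers this to $O(\log\log N/\log\log\log N)$. To our knowledge, it has remained open whether the speedup has to grow with the network at all. We show that it does not.

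### 1.1 An Alternative to Local Balancing

The standard rule balances one switch at a time. Each switch sorts its requests by weight and deals them out evenly over its links. Every switch then makes only a small error, but nothing stops the heavier links of neighboring switches from meeting at the next stage. Example 1 shows that these errors can build up to $(1-o(1))\ln\ln N$, so a sharper analysis of this rule cannot give a constant.

We instead ask each stage to balance every set of requests that could meet at a *later* stage. This can be done in two ways.

- For requests of similar weight, the sets in question form two laminar families, and all of them can be balanced to within one request.
- For arbitrary weights, sets that meet far ahead need only be balanced roughly. An error made $k$ stages before a link is halved at least $k$ times on its way there. A tolerance of order $2^{k/2}$ is therefore harmless, and it is large enough for all the requirements to be met together.

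### 1.2 Summary of Model and Analysis

We describe a network by two hierarchies of *pods*, one on the inputs and one on the outputs. A path is an *address*, with one digit for each level. This covers Beneš networks, multistage Clos networks, and fat-trees.

Write $\lambda$ for the largest link load when every request is split evenly over its paths, and $B$ for the largest weight. Theorem 1 gives a routing with all loads at most $(\sqrt\lambda+\sqrt B)^2$ whenever every request crosses every level. Hence speedup 4 suffices for all Beneš networks, as do seven parallel copies with no speedup (Corollary 1).

Theorem 2 gives the additive bound $\lambda+24B$. It also applies to fat-trees, where requests turn back at different levels. In the form proved below it holds pod by pod, so it approximates minimum congestion within a factor of 25 even if different pods have different capacities. Example 2 shows that an error linear in $B$ is unavoidable, which determines the speedup as $1+\Theta(B)$ (Corollary 2).

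These guarantees rely on the links of a pod being interchangeable. Theorem 3 shows that if some links fail, the gap between fractional and unsplittable routing is unbounded, even for unit weights.

### 1.3 Related Literature

The closest work is Melen and Turner (1989). Much of the later literature concerns three stages. Chung and Ross (1991) asked how many middle switches are needed without speedup, and Gajjala and Khan (2026) recently proved their conjecture asymptotically. Ferreira et al. (2025) fix the number of middle switches and show that the required speedup lies between $3/2$ and $9/5$. Our question is how the loss depends on the number of stages. Wang, Ngo and Nguyen (2007) construct multirate rearrangeable networks of size $O(N\log N)$ from concentrators, a different design that gives no bound for the Beneš network.

For unsplittable flow with a single source, Dinitz, Garg and Goemans (1999) obtain an additive error of one largest weight. With many sources and sinks, the general bounds depend on the length of the paths: linearly in Karp et al. (1987), and sublogarithmically in Srinivasan (2006).

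Our proofs use several known tools. Grouping requests into geometric weight classes is standard in unsplittable flow (see Kolliopoulos and Stein, 2001). Lemma 1 is the laminar lemma of Nash-Williams (1987). Lemma 2 is a form of the rounding theorems of Beck and Fiala (1981) and Karp et al. (1987). Tracking how rounding errors fade under repeated averaging is familiar from load balancing (Rabani, Sinclair and Wanka, 1998). Theorem 3 uses a union bound over many random scales, in the spirit of Andrews and Zhang (2007) and Pach and Tardos (2013). What we add is the use of these rounding tools to balance all future pods at every stage, which removes the dependence on depth.

## 2 Model and Definitions

A **multirate routing problem** consists of

1. finite sets of input ports and output ports,
2. a depth $L$ and radices $d_1,\dots,d_L\ge 2$,
3. for each level $j\in\{1,\dots,L\}$, a partition of the inputs and a partition of the outputs into **pods**, each partition refining the corresponding one at level $j+1$, and
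4. a finite set $E$ of requests, where $e\in E$ has a source input, a destination output, a weight $w(e)>0$, and a height $h(e)\in\{0,\dots,L\}$.

Pods on different sides or at different levels are regarded as distinct. Let $[d]=\{1,\dots,d\}$, $D_j=d_1\cdots d_j$, and $w(X)=\sum_{e\in X}w(e)$.

An **address** is an element of $[d_1]\times\dots\times[d_L]$. A pod $P$ at level $j$ has one **link** $(P,p)$ for each address prefix $p$ of length $j$, so it has $D_j$ links. Links of $P$ whose prefixes differ only in the last digit belong to the same **switch**. Let $E_P$ be the set of requests of height at least $j$ that have an endpoint in $P$. At each level, a request belongs to at most two of the sets $E_P$.

A **routing** gives each request an address. The **load** $\ell(P,p)$ is the total weight of the requests in $E_P$ whose address begins with $p$. For a pod at level $j$, define
$$\lambda_P=\frac{w(E_P)}{D_j},\qquad B_P=\max_{e\in E_P}w(e),$$
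with $B_P=0$ if $E_P$ is empty. Let $\lambda=\max_P\lambda_P$, and let $B$ be the largest weight of a request. Every routing satisfies
$$\max_p\ \ell(P,p)\ \ge\ \max\{\lambda_P,B_P\}. \tag{1}$$

A problem is **unfolded** if every request has height $L$. The **Beneš network** of radix $d$ with $N=d^{L+1}$ ports on each side is the unfolded case in which all radices equal $d$ and the level-$j$ pods are the successive blocks of $d^j$ ports. The first digit of an address selects one of the $d$ middle subnetworks, the second selects a subnetwork of that one, and so on. We call the network **binary** if $d=2$.

In a **fat-tree**, the inputs and outputs are copies of the same servers, with the same pods. The height of a request is the number of levels at which its two servers lie in different pods.

Traffic is **admissible** if the requests at each port have total weight at most 1. In a Beneš network, admissible traffic has $\lambda\le1$ and $B\le 1$. A **speedup** $S\ge1$ suffices if every admissible traffic has a routing with all loads at most $S$.

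## 3 Pod-Balancing Rule

The **local balancing rule** of Melen and Turner (1989) fixes the digits one level at a time. At level $j$, each switch sorts its requests by decreasing weight and cuts the list into consecutive groups of $d_j$. The members of each group receive different digits. Kőnig's edge-coloring theorem allows this to be done on both sides at once. The following example shows that the $\log\log N$ bound is tight for this rule.

**Example 1 (Local balancing accumulates errors).** Consider a binary Beneš network in which all weights are reciprocals of integers. Let each input-side switch give digit 1 to its first, third, fifth, … heaviest requests, and digit 2 to the others.

The *profile* of a set of requests is the function $f$ for which $f(i)$ counts the requests of weight at least $1/i$. Call a profile *available at level $j$* if some admissible traffic from a level-$j$ pod $P$ produces it on the link $(P,1\cdots1)$. At level 0, this means that it is the profile of admissible traffic at one port. If $f$ and $g$ are available at level $j$, then $\lceil (f+g)/2\rceil$ is available at level $j+1$. In particular, an available profile stays available at all higher levels.

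Let $f_m(i)=\min\{i,m\}$. The profile $f_1$ is available at level 0. Suppose $f_m$ is available. Start from the profile of $m+1$ requests of weight $1/(m+1)$, and average it with $f_m$ repeatedly.

- For $i\ge m+1$, the value stays at $m+1$.
- For $i\le m$, the shortfall from $f_m(i)$ is halved and rounded down at each level.

After $\lceil\log_2(m+1)\rceil$ levels we obtain $f_{m+1}$. Hence, for $k\ge 2$, the profile $f_k$ is available at level $n=k\lceil\log_2k\rceil$. Its load is $1+\frac12+\dots+\frac1k$.

This traffic has at most $k2^n$ requests. With $N=2^{2n+\lceil\log_2k\rceil}$ ports, we can send them to distinct level-$n$ output pods. No output-side switch at the first $n$ levels then sees two requests, so the digits above begin a valid run of local balancing. That run has a link of load at least $\ln k=(1-o(1))\ln\ln N$.

We now balance pods instead of switches. A family of sets is **laminar** if any two of its members are disjoint or nested.

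**Lemma 1 (Nash-Williams, 1987).** *Let $\mathcal A$ and $\mathcal A'$ be laminar families of subsets of a finite set $X$, and let $d\ge1$. In polynomial time, $X$ can be partitioned into $X_1,\dots,X_d$ so that*
$$\lfloor |S|/d\rfloor\le |S\cap X_c|\le\lceil |S|/d\rceil\qquad\text{for all }S\in\mathcal A\cup\mathcal A'\text{ and }c\in[d].$$

In an unfolded problem, the sets $E_P$ of the input pods form a laminar family, and so do those of the output pods. The following rule is therefore well defined.

**Pod-balancing rule** with parameter $\rho>1$:

*Step 0.* Let $b$ be the largest weight of an unclassified request. Form a class from all unclassified requests of weight greater than $b/\rho$. Repeat until every request is in a class.

*Step $i=1,\dots,L$.*

1. Group the requests by their class and their first $i-1$ digits.
2. Apply Lemma 1 to each nonempty group $X$, with $d=d_i$ and the sets $X\cap E_P$ for all pods $P$ at level $i$ or higher. The requests in $X_c$ receive $c$ as their $i$-th digit.

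The rule runs in polynomial time. Proofs omitted from the text are in the Appendix.

**Theorem 1.** *In an unfolded problem, the pod-balancing rule has the following properties for every pod $P$ at any level $j$.*

*(i) For each class $C$, every link of $P$ carries at most $\lceil |C\cap E_P|/D_j\rceil$ requests of $C$.*

*(ii) Every link of $P$ has load at most $\rho\lambda_P+\frac{\rho}{\rho-1}B$.*

*In particular, the choice $\rho=1+\sqrt{B/\lambda}$ makes all loads at most $(\sqrt\lambda+\sqrt B)^2$.*

Instead of making the links faster, one may attach every port to several parallel copies of the network. Theorem 1 gives a constant in both designs.

**Corollary 1.** *Consider a Beneš network of any radix and size.*

*(i) Speedup 4 suffices. If all weights are at most $B$, then speedup $(1+\sqrt B)^2$ suffices.*

*(ii) Seven parallel copies can carry any admissible traffic with all loads at most 1.*

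## 4 A Routing Rule with Additive Error

Theorem 1 has two limitations. Its error is of order $\sqrt{\lambda B}$ when requests are small. It also does not cover fat-trees, where the sets $E_P$ need not be laminar. This section removes both limitations and introduces link capacities.

- The **congestion** of a routing is the largest ratio of load to capacity over the links that it uses. A link of capacity zero has **failed** and may not be used.
- A **fractional routing** may divide each request among several addresses.
- Capacities are **homogeneous** if all links of the same pod have the same positive capacity. Different pods may have different capacities.

### 4.1 Homogeneous Capacities

Let $d=\min_j d_j$ and
$$\kappa_d=\frac{2}{(1-d^{-1/2})^2}.$$
Thus $\kappa_2=12+8\sqrt2<24$, $\kappa_4=8$, and $\kappa_d$ decreases to 2 as $d$ grows.

**Theorem 2.** *For every multirate routing problem, one can find in deterministic polynomial time a routing with*
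$$\ell(P,p)\le\lambda_P+\kappa_dB_P\qquad\text{for every link }(P,p).$$
*For all homogeneous capacities, its congestion is at most $1+\kappa_d<25$ times the minimum.*

The proof replaces Lemma 1 by a rounding statement in which each set has its own tolerance.

**Lemma 2.** *Let $X$ be a finite set with positive weights. Let $\mathcal S$ be a list of nonempty subsets of $X$, with tolerances $t_S>0$ such that*
$$\sum_{S\in\mathcal S:\ e\in S}\frac1{t_S}\le1\qquad\text{for every }e\in X.$$
*For any integer $q\ge2$, one can partition $X$ into $X_1,\dots,X_q$ in polynomial time so that*
$$w(S\cap X_c)\le\frac{w(S)}q+t_S\max_{e\in S}w(e)\qquad\text{for all }S\in\mathcal S\text{ and }c\in[q].$$

We give a pod that lies $k$ levels ahead the tolerance
$$\tau_k=\frac{2\,d^{k/2}}{1-d^{-1/2}}.$$
These numbers satisfy
$$\sum_{k\ge0}\frac2{\tau_k}=1\qquad\text{and}\qquad\sum_{k\ge0}\frac{\tau_k}{d^k}=\kappa_d. \tag{2}$$
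The first identity makes Lemma 2 applicable. The second bounds the total error that reaches a link.

**Discounted balancing rule:**

*Step $i=1,\dots,L$.*

1. Group the requests by their first $i-1$ digits.
2. For each nonempty group $X$, list the nonempty sets $X\cap E_P$ for the pods $P$ at levels $j\ge i$. Give a set from level $j$ the tolerance $\tau_{j-i}$.
3. Apply Lemma 2 with $q=d_i$. The requests in $X_c$ receive $c$ as their $i$-th digit.

An error proportional to the largest weight cannot be avoided. The next example extends the lower bound $3/2$ of Ferreira et al. (2025) to small weights.

**Example 2 (A linear error is necessary).** Fix an integer $k\ge1$ and a binary Beneš network with at least $4k-1$ first-level switches on each side. On each side, designate $2k$ of these switches as *special* and another $2k-1$ as *ordinary*. A *full* request has weight $1/k$ and a *half* request has weight $1/(2k)$. The traffic consists of

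- one full request from each special input switch to each ordinary output switch,
- one full request from each ordinary input switch to each special output switch, and
- one half request from special input switch $i$ to each of the special output switches $i$ and $i+1$, with indices modulo $2k$.

An ordinary switch has $2k$ full requests. A special switch has $2k-1$ full requests and two half requests. In both cases the requests can be divided into two ports of weight 1, so the traffic is admissible.

Suppose all loads are less than $1+1/(2k)$. Loads are multiples of $1/(2k)$, so both links of every designated switch have load exactly 1. By parity, the two half requests at a special switch use the same link. The half requests form a single cycle, so all of them have the same first digit, say 1.

Now count the full requests with first digit 1 that go from special inputs to ordinary outputs. Each special input sends $k-1$, for a total of $2k(k-1)$. Each ordinary output receives $k$, for a total of $k(2k-1)$. These totals differ, so some load is at least $1+1/(2k)$.

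Given $0<B\le 1$, take $k=\lceil1/B\rceil\le2/B$ in Example 2. Together with Theorems 1 and 2, this proves the following.

**Corollary 2.** *Let $S(B)$ be the least speedup that suffices for all binary Beneš networks when weights are at most $B\le1$. Then*
$$1+\frac B4\ \le\ S(B)\ \le\ \min\bigl\{1+24B,\ (1+\sqrt B)^2\bigr\}.$$

### 4.2 Heterogeneous Capacities

When the links of a pod differ, a request may be unable to spread evenly over its addresses, and earlier errors need not fade. The next result shows that no routing rule can then stay within a constant of the fractional optimum.

**Theorem 3.** *For every integer $t\ge2$, there is a binary Beneš network of depth $L=2^{O(t\log t)}$, with capacities in $\{0,1\}$ and admissible traffic of unit-weight requests, such that*

*(i) some fractional routing has congestion at most 1, and*

*(ii) every routing has congestion at least $t$.*

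**Remark 1.** Since $N=2^{L+1}$, the gap in Theorem 3 is
$$\Omega\!\left(\frac{\log L}{\log\log L}\right)=\Omega\!\left(\frac{\log\log N}{\log\log\log N}\right).$$
This order is tight. By Srinivasan (2006), if unit requests have a fractional routing with loads at most 1 on paths of at most $a$ links, then they have an unsplittable routing on those paths with loads $O(\log a/\log\log a)$. Here $a=2L$.

## 5 Discussion

**Constants.** We determine the order of the speedup but not its exact value. For unrestricted weights our bounds are $3/2\le S(1)\le4$. For three stages, the bound $9/5$ of Ferreira et al. (2025) is better than ours. The gain here is that the guarantee does not deteriorate as stages are added.

**Oversubscription.** Links at different levels of a data center often have different speeds. The discounted balancing rule never reads the capacities, so one routing meets the guarantee of Theorem 2 for all homogeneous capacities at once. Since the error at a pod depends only on the requests that cross it, there is no need to assume that the largest request fits on the smallest link.

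**Offline information.** Both rules see all requests before routing any of them, as is usual for rearrangeable networks. They give no guarantee when requests must be routed irrevocably on arrival.

## 6 Conclusion

Unequal rates cost a Beneš network only a constant factor in link speed, whatever its size. The growth in the classical bound comes from balancing each switch in isolation, and it disappears when every stage also balances the pods ahead of it. The same principle gives an additive guarantee for fat-trees of any depth. Under arbitrary link failures, a loss that grows with the depth is unavoidable.

## A Mathematical Appendix and Proofs

### Lemma 1

*Proof.* We use induction on $d$. The case $d=1$ is immediate. For $d\ge2$, consider the polytope of vectors $x\in[0,1]^X$ satisfying
$$\lfloor|S|/d\rfloor\le\sum_{e\in S}x_e\le\lceil|S|/d\rceil\qquad\text{for all }S\in\mathcal A\cup\mathcal A'.$$
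It contains the constant vector $1/d$. The incidence matrix of a union of two laminar families is totally unimodular (Edmonds, 1970). Hence the polytope has an integral vertex, which can be found in polynomial time. Let $X_1$ be its support.

Write $|S|=da+r$ with $0\le r<d$. If $r=0$, then $|S\setminus X_1|=(d-1)a$. If $r>0$, then $|S\setminus X_1|$ equals $(d-1)a+r$ or $(d-1)a+r-1$, so it lies between $(d-1)a$ and $(d-1)(a+1)$. In both cases, the induction hypothesis divides $X\setminus X_1$ into $d-1$ parts that satisfy the required bounds. ∎

### Theorem 1

*Proof.* Fix a link $(P,p)$ at level $j$.

**Part (i).** Fix a class $C$. Let $n_i$ be the number of requests in $C\cap E_P$ whose first $i$ digits agree with $p$. For every $i\le j$, Step $i$ includes the pod $P$, so $n_i\le\lceil n_{i-1}/d_i\rceil$. For positive integers $a,b$ we have $\lceil\lceil x/a\rceil/b\rceil=\lceil x/(ab)\rceil$. Induction gives $n_j\le\lceil n_0/D_j\rceil$.

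**Part (ii).** Let $C_0,C_1,\dots$ be the classes in order of creation, and let $b_m$ be the largest weight in $C_m$. Then $b_m\le B\rho^{-m}$, and $b_m<\rho\,w(e)$ for all $e\in C_m$. By part (i),
$$\ell(P,p)\le\sum_m b_m\left(\frac{|C_m\cap E_P|}{D_j}+1\right)\le\rho\,\frac{w(E_P)}{D_j}+B\sum_{m\ge0}\rho^{-m}=\rho\lambda_P+\frac{\rho}{\rho-1}B.$$
For $\rho=1+\sqrt{B/\lambda}$, the first term is at most $\lambda+\sqrt{\lambda B}$ and the second equals $B+\sqrt{\lambda B}$. ∎

### Corollary 1

*Proof.* Part (i) follows from Theorem 1, since admissible traffic has $\lambda\le1$ and $B\le1$.

For part (ii), note that $k\ge2$ parallel copies form an unfolded network with one extra bottom level, whose radix is $k$ and whose pods are single ports. In this network, and also for $k=1$, every pod has $k$ links per port. We divide the traffic into three parts and apply Theorem 1 to each with $\rho=2$.

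- *Weights in $(1/2,1]$ use one copy.* They form one class, with at most one request per port. By Theorem 1(i), each link carries at most one of them.
- *Weights in $(1/4,1/2]$ use two copies.* They form one class, with at most three requests per port. Each link carries at most $\lceil3/2\rceil=2$ of them.
- *Weights at most $1/4$ use four copies.* Here $\lambda\le1/4$ and $B\le1/4$, so Theorem 1(ii) bounds each load by $2\lambda+2B\le1$.

In all three parts, every load is at most 1. ∎

### Lemma 2

*Proof.* We maintain numbers $x_{e,c}\in[0,1]$ with $\sum_c x_{e,c}=1$, starting from $x_{e,c}=1/q$. A variable is *floating* if it lies strictly between 0 and 1, and an element is floating if one of its variables is. A variable that reaches 0 or 1 is never changed again. For $S\in\mathcal S$ and $c\in[q]$, let
$$g(S,c)=\sum_{e\in S:\ x_{e,c}\text{ floating}}(1-x_{e,c}).$$

Initially all pairs $(S,c)$ are *active*. While a pair is active, we maintain
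$$\sum_{e\in S}w(e)\,x_{e,c}=\frac{w(S)}q. \tag{3}$$
At the start of each iteration, we permanently release every active pair with $g(S,c)\le t_S$. From then on, the left side of (3) can rise by at most $t_S\max_{e\in S}w(e)$. So a released pair satisfies the claimed bound however the remaining variables are rounded.

Suppose that, after these releases, there are $F>0$ floating variables, $U$ floating elements, and $A$ active pairs. The floating variables of a floating element sum to 1. Therefore
$$F-U=\sum_{x_{e,c}\text{ floating}}(1-x_{e,c})\ \ge\ \sum_{(S,c)}\frac{g(S,c)}{t_S},$$
where the inequality uses the assumption on the tolerances. If $A>0$, the last sum exceeds $A$, because each active pair contributes more than 1. If $A=0$, the middle sum is still positive. In both cases $F>U+A$.

Consider the polytope in $[0,1]^F$ given by the $U$ equations $\sum_cx_{e,c}=1$ and the $A$ equations (3), with the other variables held fixed. It contains the current point. Any vertex has at most $U+A<F$ floating coordinates. We move to such a vertex, which can be found by linear programming.

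After at most $q|X|$ iterations, all variables are integral. Pairs that were never released satisfy (3). Hence $X_c=\{e:x_{e,c}=1\}$ is the required partition. ∎

### Theorem 2

*Proof.* We use the discounted balancing rule. In Step $i$, a request lies in at most two listed sets from each level $j\ge i$. By the first identity in (2), Lemma 2 applies. Each step has at most $|E|$ nonempty groups, so the rule runs in polynomial time.

Fix a link $(P,p)$ at level $j$. Let $y_i$ be the total weight of the requests in $E_P$ whose first $i$ digits agree with $p$. Then $y_0=w(E_P)$ and $y_j=\ell(P,p)$. Lemma 2 gives
$$y_i\le\frac{y_{i-1}}{d_i}+\tau_{j-i}B_P\qquad\text{for }i=1,\dots,j.$$
Combining these inequalities and using the second identity in (2), we obtain
$$\ell(P,p)\le\frac{y_0}{D_j}+B_P\sum_{i=1}^j\frac{\tau_{j-i}}{d_{i+1}\cdots d_j}\le\lambda_P+B_P\sum_{k\ge0}\frac{\tau_k}{d^k}=\lambda_P+\kappa_dB_P.$$

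By (1), this is at most $1+\kappa_d$ times the largest load that any other routing places on a link of $P$. With homogeneous capacities, we divide by the capacity of the links of $P$ and maximize over $P$ to obtain the bound on congestion. ∎

### Theorem 3

*Proof.* Let $q=2^r$ be the smallest power of two with $q\ge4t$, and set
$$M=q^{t+2},\qquad n=rM,\qquad k=12n,\qquad R=2^{n-1}.$$
Take the binary Beneš network with $N=2^{2n}$ ports. Since $q<8t$, its depth is $L=2n-1=2^{O(t\log t)}$.

**Construction.** There are $R$ requests of weight 1. Their sources are the odd-numbered ports of one level-$n$ input pod $P^*$. Their destinations lie in distinct level-$n$ output pods, and we write $Q_e$ for the pod of request $e$.

For each request $e$, draw $k$ strings uniformly from $\{1,2\}^n$, with all draws independent. The link $(Q_e,p)$ fails unless $p$ is one of the strings drawn for $e$. All other links have capacity 1. Thus $e$ may use exactly those addresses that begin with one of its strings. We show that each of (i) and (ii) fails with probability less than $1/2$.

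**Part (i).** Send a fraction $1/k$ of each request along each of its strings, and divide it evenly over the remaining digits.

A level-$j$ pod inside $P^*$, with $1\le j\le n$, contains $2^{j-1}$ sources. The number of drawn strings that use a given link of this pod is therefore binomial with mean $k/2$. By the Chernoff bound, it exceeds $k$ with probability at most $e^{-k/6}=e^{-2n}$. There are $n2^n$ such links, and $n2^ne^{-2n}<1/2$. So with probability greater than $1/2$, all of them have load at most 1.

Suppose this happens. An output pod at level at most $n$ contains at most one destination, so its links have load at most 1. A link above level $n$, on either side, carries only flow that also uses one fixed link of $P^*$. Its load is therefore at most 1 as well.

**Part (ii).** Fix a selection $\sigma:E\to[k]$, and give each request $e$ its $\sigma(e)$-th string as its first $n$ digits. The selected strings are independent and uniform. We reveal them in $M$ rounds of $r$ digits each.

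Before round $m$, group the requests by their input pod at level $mr$ and their first $(m-1)r$ digits. The number of groups is at most
$$2^{n-mr}\cdot2^{(m-1)r}=\frac{2^n}{q}\le\frac R{2t}.$$
Cut each group into disjoint sets of $t$ requests, leaving fewer than $t$ over. At most $R/2$ requests are left over in total, so there are at least $R/(2t)$ such sets.

Conditional on the earlier rounds, the members of a set agree on the next $r$ digits with probability $q^{-(t-1)}$, independently across sets. If they agree, all $t$ of them use the same link at level $mr$. Multiplying the conditional probabilities over the $M$ rounds, the probability that $\sigma$ keeps every load at levels up to $n$ below $t$ is at most
$$\exp\left(-\frac{MR}{2t\,q^{t-1}}\right)=\exp\left(-\frac{q^3R}{2t}\right)\le\exp(-2q^2R).$$

Since $q\ge8$, we have $12r\le q^2$ and $t+4\le q$. Hence $k\le q^{t+4}$ and $\ln k\le q\ln q\le q^2$. There are thus at most $k^R\le\exp(q^2R)$ selections. The probability that any of them keeps these loads below $t$ is at most $\exp(-q^2R)<1/2$. Every routing that avoids the failed links agrees with some selection on its first $n$ digits, so (ii) fails with probability less than $1/2$.

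Some outcome of the draws therefore satisfies both (i) and (ii). ∎
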